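\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\title{A parity rule for confined states\\ in generalized Rauzy tilings and other codimension one tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of confined (finitely supported) eigenstates on $d$-dimensional codimension one tilings is governed by the parity of $d$. For odd $d$, the generalized Rauzy tilings have none, whatever the on-site potential, and their integrated density of states is log-H\"older continuous. For even $d$, the same holds for the connectivity matrix away from zero energy. In $2d$ this extends to every slope. In $3d$ it extends to every codimension one tiling, ordered or not, with arbitrary positive hopping amplitudes. The exception at zero energy is real: in each even dimension, confined states exist for an open dense set of slopes. We obtain their exact density around the dice lattice, and an upper bound for the Rauzy slope.
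\end{abstract}

\section*{Introduction}

A tight-binding model on a quasiperiodic tiling may have eigenstates that vanish outside a finite set of sites. Such confined states occur on the Penrose tiling \cite{KS}, on the octagonal tiling \cite{Koga} and on the three-dimensional icosahedral tiling \cite{KF}. They are the cause of the jumps of the integrated density of states \cite{KLS,LV}. Exhibiting one is a finite computation, but excluding them requires a control of supports of all sizes. For the Penrose and octagonal tilings, Damanik, Embree, Fillman and Mei \cite{DEFM} point to the identification of all possible supports as the main obstacle to exact results.

Vidal and Mosseri \cite{VM} introduced the generalized Rauzy tilings as simpler models for electronic studies. They wrote the connectivity matrix of every approximant as a Toeplitz matrix. Its spectrum was then explored numerically in two and three dimensions \cite{Jag,TVMM}, and the two-dimensional density of states was found to be less singular than that of the octagonal tiling. We know of no proof that this density of states has no delta peak, and the general results known to us do not provide one. They concern the lattice $\Z^d$ \cite{CS}, planar graphs of nonpositive curvature \cite{KLPS}, which rules out sites shared by only three rhombi, and periodic graphs with generic parameters \cite{FL,FK}. A recent preprint \cite{MLD} deals with the removal of confined states by redrawing the tiles, whereas we keep the graph as it is.

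Here we go from the explicit connectivity matrix to exact statements on its spectrum. We prove the following.
\begin{itemize}
\item Generalized Rauzy tilings and their approximants have no confined state if $d$ is odd, and none at energy $E\neq0$ if $d$ is even. At all these energies the integrated density of states has an explicit logarithmic modulus of continuity. For $d=2$ this holds for every slope.
\item For $d=3$, the same conclusions hold at all energies for every codimension one tiling, with any bounded potential and any hopping amplitudes between two positive constants.
\item For even $d$, zero-energy confined states exist for an open dense set of slopes. Low codimension is therefore not enough to suppress them.
\end{itemize}
We do not decide whether the Rauzy slope itself has zero-energy confined states when $d$ is even. We bound their density, by $2.6\%$ for $d=2$.

In the first part, we set up a criterion based on triangular forms and illustrate it with the Fibonacci chain. In the second part, we obtain these forms from an exact decimation that lowers the dimension by two. The third part treats arbitrary three-dimensional tilings by means of domino tilings, and the fourth part is devoted to zero energy. The appendix shows that, for generic hopping amplitudes, the parity rule holds in all dimensions with no lacunarity condition on the slope.

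\section{Triangular forms: application to the Fibonacci chain}

Let $D=d+1$, let $e_1,\dots,e_D$ be the canonical basis of $\Z^D$, and put $u=e_1+\dots+e_D$. Consider a set $I\subset\Z^D$ such that $I+e_i\subset I$ for all $i$, and such that each line $x+\Z u$ meets both $I$ and its complement. The sites of the associated \emph{codimension one tiling} are the points of
\begin{equation}
S=I\setminus(I+u).
\end{equation}
Each line $x+\Z u$ contains exactly one site. Two sites are neighbours, $x\sim y$, if they differ by some $\pm e_i$. Projection along $u$ gives the usual picture with rhombi or rhombohedra.

The tiling is \emph{planar}, with slope $a=(a_1,\dots,a_D)$, $a_i>0$, if
\begin{equation}
S=\{x:\ 0\le t(x)<L\},\qquad t(x)=a\cdot x+\theta,\qquad L=a_1+\dots+a_D .
\end{equation}
These are the cut and project tilings, and $t$ is the perpendicular coordinate. For a primitive integer vector $a$ and $\theta=0$, it is the conumber of Ref.~\cite{VM}. The generalized Rauzy tiling has $a_i=\alpha^{-i}$, where $\alpha>1$ solves $\alpha^D=\alpha^{D-1}+\dots+1$. Its approximants have $a=(F_k,\dots,F_{k-d})$ with $k\ge d$, where each generalized Fibonacci number $F_l$ is the sum of the $D$ preceding ones. Nonplanar tilings include those obtained from planar ones by phason flips.

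We study
\begin{equation}
(H\phi)(x)=\sum_{y\sim x}J_{xy}\,\phi(y)+V(x)\,\phi(x),
\end{equation}
with bounded real $J_{xy}=J_{yx}$ and $V(x)$. The connectivity matrix $K$ corresponds to $J=1$ and $V=0$. A \emph{confined state} at energy $E$ is a nonzero finitely supported solution of $H\phi=E\phi$ on all of $S$.

Let $\Lambda_R$ be the set of the $(2R+1)^d$ sites with $|x_i-x_D|\le R$ for all $i$. Let $H_R$ be the restriction of $H$ to $\Lambda_R$, and define
\begin{equation}
\nu(E,\varepsilon)=\limsup_{R\to\infty}\frac{\#\{\text{eigenvalues of $H_R$ in }(E-\varepsilon,E+\varepsilon)\}}{|\Lambda_R|}.
\end{equation}
Whenever the density of states exists as a weak limit, its mass on this interval is at most $\nu(E,\varepsilon)$. We fix $B\ge\max(1,\|H-E\|)$; for $K$ one can take $B=2D+|E|$. The estimate we are after is
\begin{equation}\label{logH}
\nu(E,\varepsilon)\le\frac{\ln(B/c)}{\ln(B/\varepsilon)}\qquad(0<\varepsilon<B),
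\end{equation}
with a constant $0<c\le1$. It excludes a delta peak at $E$, and in particular a flat band at $E$ in a periodic approximant.

\begin{lemma}\label{count}
Suppose that for each large $R$ there are two orthonormal families $(v_\mu)$ and $(w_\mu)$ supported in $\Lambda_R$, each with $m=|\Lambda_R|-o(|\Lambda_R|)$ elements, such that
$\bigl|\det\bra{w_\mu}H-E\ket{v_{\mu'}}\bigr|\ge c^m$. Then (\ref{logH}) holds.
\end{lemma}

\begin{proof}
The singular values of $H_R-E$ are the distances from $E$ to the eigenvalues of $H_R$. The $m$ largest ones dominate the singular values of the $m\times m$ matrix in the statement, so their product is at least $c^m$. If $k$ of them are smaller than $\varepsilon$, then $c^m\le B^{m-k}\varepsilon^k$, that is, $k\ln(B/\varepsilon)\le m\ln(B/c)$. The other singular values number $o(|\Lambda_R|)$.
\end{proof}

We say that $H-E$ has a \emph{triangular form} if there are two orthonormal bases $(v_\mu)$ and $(w_\mu)$ of $\ell^2(S)$, indexed by one totally ordered set, with two properties. First, $\operatorname{supp}v_\mu\cup\operatorname{supp}w_\mu$ has uniformly bounded diameter. Second,
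\[
\bra{w_\mu}H-E\ket{v_{\mu'}}=0\qquad\text{for }\mu>\mu'.
\]
The diagonal entries are called pivots.

\begin{lemma}\label{tri}
If all pivots have modulus at least $c$, there is no confined state at energy $E$, and (\ref{logH}) holds.
\end{lemma}

\begin{proof}
A nonzero finitely supported $\phi$ is a finite combination of the $v_\mu$. If $\mu$ is the largest index that occurs, then $\bra{w_\mu}H-E\ket\phi$ is a pivot times $\langle v_\mu|\phi\rangle$, which is not zero. Next, keep the indices for which both $v_\mu$ and $w_\mu$ are supported in $\Lambda_R$. The span of these $v_\mu$ contains $\ell^2(\Lambda_{R-C})$ for a constant $C$, so Lemma~\ref{count} applies.
\end{proof}

For the Fibonacci chain with $J=1$, number the sites along the chain and take $v_j=\ket j$, $w_j=\ket{j+1}$. All pivots equal $1$: the equation at one site determines $\phi$ at the previous site from its values further on.

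This reasoning is classical on $\Z^d$ \cite{CS}, and Bordenave, Sen and Vir\'ag \cite{BSV} extended it to graphs that carry a monotone labelling. The work below lies in finding suitable bases, or suitable determinants, on the tilings.

\section{The generalized Rauzy tilings}\label{secR}

In this section the tiling is planar and $J=1$.

\subsection{The two-dimensional case}

Take $D=3$ and order the slope so that $a_1\ge a_2\ge a_3$. Put
\[
b=a_1+a_2,\qquad r=L-b,\qquad f=e_1+e_2,
\]
so that
\begin{equation}\label{lac1}
r\le a_2\le a_1 .
\end{equation}
Let $S_0$ be the set of sites with $0\le t<r$. The sites with $b\le t<L$ form the set $S_0+f$. We use the orthonormal basis
\begin{equation}
\ket{q_x}=\frac{\ket x-\ket{x+f}}{\sqrt2},\qquad
\ket{s_x}=\frac{\ket x+\ket{x+f}}{\sqrt2}\qquad(x\in S_0),
\end{equation}
completed by $\ket{s_x}=\ket x$ for $r\le t(x)<b$.

Call $\lambda(x)=x_1-x_2$ the \emph{level} of $x$. Since $\lambda(f)=0$, each basis vector lies in a single level. Write
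\[
H-E=U+Z+U^\dagger,\qquad U\ket x=\ket{x+e_1}+\ket{x-e_2},
\]
where points outside $S$ are dropped. The operator $U$ raises the level by one, and $Z$ preserves it.

If $x\in S_0$, then (\ref{lac1}) shows that $x-e_2$ and $x+f+e_1$ are outside $S$. Hence $U\ket x=U\ket{x+f}=\ket{x+e_1}$, and $U\ket{q_x}=0$. For the other basis vectors, (\ref{lac1}) gives
\begin{equation}\label{table}
U\ket{s_x}=
\begin{cases}
\sqrt2\,\ket{s_{x+e_1}} & 0\le t(x)<r,\\
\ket{s_{x+e_1}} & r\le t(x)<a_2,\\
\sqrt2\,\ket{s_{x-e_2}} & a_2\le t(x)<a_2+r,\\
\ket{s_{x-e_2}} & a_2+r\le t(x)<b.
\end{cases}
\end{equation}
Thus $U\ket{s_x}$ is $1$ or $\sqrt2$ times $\ket{s_{Tx}}$, where $Tx=x+e_1$ if $t(x)<a_2$ and $Tx=x-e_2$ otherwise. The map $T$ is a bijection of $\{x:0\le t(x)<b\}$, and acts on $t$ as the rotation by $a_1$ modulo $b$. The range of $U$ is orthogonal to the $q_x$, so $U^\dagger\ket{q_x}=0$ as well.

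We now pair column vectors $v$ with row vectors $w$, and give each pair a rank:
\begin{equation}
(v,w)=(s_x,s_{Tx})\ \text{ has rank }\lambda(x)+\tfrac12,\qquad
(v,w)=(q_x,q_x)\ \text{ has rank }\lambda(x).
\end{equation}
A row $s_y$ therefore has rank $\lambda(y)-\frac12$. Let $\lambda(x)=\ell$.
\begin{itemize}
\item The vector $(H-E)\ket{s_x}$ consists of the term (\ref{table}), of rank $\ell+\frac12$, and of terms in levels $\ell$ and $\ell-1$, of rank at most $\ell$.
\item The vector $(H-E)\ket{q_x}=Z\ket{q_x}$ lies in level $\ell$, so its terms have rank at most $\ell$.
\end{itemize}
The matrix of $H-E$ is thus block triangular with respect to the rank. The blocks of half-integer rank are diagonal, with entries $1$ or $\sqrt2$. The blocks of integer rank are formed by the entries $\bra{q_y}Z\ket{q_x}$.

A hop contained in $Z$ changes $t$ by at most $r$. Since $b\ge2r$, it cannot join $S_0$ to $S_0+f$. Consequently, for $x,y\in S_0$,
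\begin{equation}\label{block}
\bra{q_y}Z\ket{q_x}=
\begin{cases}
\frac12\bigl[V(x)+V(x+f)\bigr]-E & y=x,\\
1 & y=x\pm e_i,\ i\ge3,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $D=3$ the set $S_0$ has width $a_3$, so the second case never occurs. Ordering pairs of equal rank arbitrarily, we have a triangular form. If $V=0$, its pivots are $1$, $\sqrt2$ and $-E$.

\subsection{The higher dimensional case}

For any $D\ge2$, keep the same definitions, with $r=a_3+\dots+a_D$. Everything up to (\ref{block}) used only (\ref{lac1}).

For fixed $(x_1,x_2)$, the slice of $S_0$ is a planar tiling in $\Z^{D-2}$, with slope $(a_3,\dots,a_D)$ and window of the correct width $r$. Equation (\ref{block}) says that a block of integer rank is a direct sum, over such slices, of operators $H'-E$. Here $H'$ is the Hamiltonian of a tiling of dimension $d-2$, again with $J=1$, and with potential $V'(x)=\frac12[V(x)+V(x+f)]$.

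This decimation can be repeated as long as the slope is lacunary in the following sense:
\begin{equation}\label{lac}
a_{2j-1}\ge a_{2j}\ge\sum_{i>2j}a_i\qquad\text{for all }1\le j\le D/2 .
\end{equation}
Suppose that each $H'-E$ has a triangular form. Carry it to $\ell^2(S)$ by the isometry $\ket x\mapsto\ket{q_x}$. Order the pairs first by rank, then by slice, then by the order within the slice. This is a triangular form of $H-E$, and the diameters of the supports have grown by a bounded amount. The induction ends in one of two ways.
\begin{itemize}
\item For odd $d$ it reaches $D=2$, where $r=0$ and $S_0$ is empty. All pivots are $1$ or $\sqrt2$.
\item For even $d$ it reaches $D=3$. The only additional pivots are $\overline V(x)-E$ for $0\le t(x)<a_D$. Here $\overline V(x)$ is the mean of $V$ over the $2^{d/2}$ sites $x+\sum_{j\in A}(e_{2j-1}+e_{2j})$, with $A\subset\{1,\dots,d/2\}$.
\end{itemize}

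Condition (\ref{lac}) holds for every ordered slope when $d\le2$. It also holds for the generalized Rauzy tilings and their approximants. Indeed, the recursion writes each $a_i$, $i<D$, as a sum of $D$ nonnegative terms that include $a_{i+1},\dots,a_D$. Lemma~\ref{tri} now gives our first result.

\begin{theorem}\label{thmR}
Let $J=1$. Consider a planar tiling whose slope satisfies (\ref{lac}), for instance a generalized Rauzy tiling, one of its approximants, or any planar tiling with $d=2$.
\begin{enumerate}
\item[(i)] If $d$ is odd, then for every bounded $V$ and every $E$ there is no confined state, and (\ref{logH}) holds with $c=1$.
\item[(ii)] If $d$ is even and $V=0$, then for every $E\ne0$ there is no confined state, and (\ref{logH}) holds with $c=\min(1,|E|)$.
\end{enumerate}
\end{theorem}

\section{Three-dimensional tilings of codimension one}

We now drop planarity and allow unequal hopping amplitudes. The triangular form is replaced by a block triangular one, whose determinants have no cancellation. In this section $D$ is even and the level is
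\[
\lambda(x)=x_1-x_2+x_3-x_4+\dots-x_D .
\]
Neighbours always lie in consecutive levels.

\begin{lemma}\label{match}
Every codimension one tiling of odd dimension has a bijection $M:S\to S$ such that $Mx\sim x$ and $\lambda(Mx)=\lambda(x)+1$.
\end{lemma}

\begin{proof}
Let $f_j=e_{2j-1}+e_{2j}$ and $I_j=I+f_1+\dots+f_j$, with $I_0=I$. These sets decrease from $I$ to $I+u$, so $S$ is the disjoint union of the sets $\Sigma_j=I_{j-1}\setminus(I_{j-1}+f_j)$. For $x\in\Sigma_j$, put
\[
Mx=x-e_{2j}\ \text{ if this point lies in }I_{j-1},\qquad Mx=x+e_{2j-1}\ \text{ otherwise.}
\]
In both cases $Mx\in I_{j-1}$. In the first case $Mx-f_j\notin I_{j-1}$ because $x-f_j\notin I_{j-1}$. In the second case $Mx-f_j=x-e_{2j}\notin I_{j-1}$. So $Mx\in\Sigma_j$.

Let $M'$ be defined in the same way with $e_{2j-1}$ and $e_{2j}$ exchanged. In the first case $Mx-e_{2j-1}=x-f_j\notin I_{j-1}$, so $M'Mx=Mx+e_{2j}=x$. In the second case $Mx-e_{2j-1}=x\in I_{j-1}$, so again $M'Mx=x$. By symmetry $MM'x=x$.
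\end{proof}

Set $J_{xy}=0$ when $x$ and $y$ are not neighbours. For a finite set $X$ of sites in one level, define
\begin{equation}\label{DX}
\mathcal D(X)=\det\bigl(J_{Mx,x'}\bigr)_{x,x'\in X}.
\end{equation}
Let $\phi$ be a confined state, and let $X$ be the part of its support in the highest level that it reaches. The eigenvalue equations at the sites $Mx$, $x\in X$, read $\sum_{x'\in X}J_{Mx,x'}\phi(x')=0$. They involve neither $V$ nor $E$. Thus
\begin{equation}\label{crit}
\text{a confined state forces }\mathcal D(X)=0\text{ for some nonempty }X .
\end{equation}

For $d=3$ this cannot happen with positive hopping amplitudes. The reason is that two consecutive levels form a planar graph with hexagonal faces, on which Kasteleyn's sign rule \cite{Kas} requires no minus sign. We give the complete argument.

\begin{lemma}\label{sign}
If $d=3$ and $J_{xy}>0$ for all neighbours, then $\mathcal D(X)\ge\prod_{x\in X}J_{Mx,x}$.
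\end{lemma}

\begin{proof}
Let $X$ lie in level $\ell$, and put $\pi(x)=(x_1-x_3,\,x_2-x_4)$. The map $(\pi,\lambda)$ identifies $\Z^4/\Z u$ with the integer triples $(\pi_1,\pi_2,\lambda)$ such that $\pi_1+\pi_2\equiv\lambda$ modulo $2$. Each class modulo $u$ contains exactly one site. Hence $\pi$ maps the sites of levels $\ell$ and $\ell+1$ bijectively onto $\Z^2$. The four steps $e_1,-e_2,e_3,-e_4$ that raise the level become the four unit steps of $\Z^2$. Call an edge of $\Z^2$ \emph{present} if its ends are neighbours in the tiling.

Define the height $h(x)=\max\{k\in\Z:x-ku\in I\}$ on $\Z^4$. It is nondecreasing in each coordinate, it satisfies $h(x+u)=h(x)+1$, and $S=\{h=0\}$. An edge of $\Z^2$ is the image of an edge $(z,z+e_i)$ between levels $\ell$ and $\ell+1$, unique modulo $u$. It is present if and only if $h(z+e_i)=h(z)$.

The boundary of any unit square of $\Z^2$ is the image of a path
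\[
x,\quad x+e_i,\quad x+e_i+e_j,\quad x+e_i+e_j+e_{i'},\quad x+u,
\]
with $\lambda(x)=\ell$, $\{i,i'\}=\{1,3\}$ and $j\in\{2,4\}$. The height increases by exactly one along this path. So each unit square has exactly one absent side. The absent edges therefore group the squares into dominoes, and the present edges are the boundaries of these dominoes.

Now expand (\ref{DX}). A permutation $\tau$ of $X$ contributes only if $Mx\sim\tau x$ for all $x$. A cycle of $\tau$ of length $m\ge2$ then gives a simple closed path $x,Mx,\tau x,M\tau x,\dots$ of $2m$ present edges. This path surrounds whole dominoes, so the enclosed area $\mathcal A$ is even.

The edges $(y,My)$ with $\lambda(y)=\ell$ form a perfect matching of $\Z^2$, and the points of the path are matched along the path. The interior points are therefore matched among themselves, so their number $N$ is even. Pick's formula $\mathcal A=N+m-1$ shows that $m$ is odd.

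Every contributing permutation is thus even. All terms of the expansion are nonnegative, and the identity gives the stated product.
\end{proof}

\begin{theorem}\label{thm3}
Consider any three-dimensional codimension one tiling, with any bounded potential $V$ and any bounded hopping amplitudes $J_{xy}\ge J_0>0$. There is no confined state, and (\ref{logH}) holds at every energy with $c=\min(1,J_0)$.
\end{theorem}

\begin{proof}
The first claim follows from (\ref{crit}) and Lemma~\ref{sign}. For the second, take $v_x=\ket x$ and $w_x=\ket{Mx}$ for $x\in\Lambda_{R-1}$. The entry $\bra{Mx}H-E\ket{x'}$ vanishes if $\lambda(x')<\lambda(x)$, and equals $J_{Mx,x'}$ if $\lambda(x')=\lambda(x)$. The matrix is block triangular, with diagonal blocks of the form (\ref{DX}). Its determinant is at least $J_0^{|\Lambda_{R-1}|}$, and Lemma~\ref{count} applies.
\end{proof}

This covers the three-dimensional Rauzy tiling with hopping amplitudes that depend on the edge lengths, and with any amount of phason or on-site disorder. The assumption on the codimension cannot be removed, since the icosahedral tiling does have confined states \cite{KF}.

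\section{Zero-energy states in even dimension}

We return to planar tilings and to $H=K$, now with $d$ even and $E=0$. We normalize the slope by $L=1$.

Assume first that $a$ is not a rational vector. On $S$, the coordinate $t(x)$ is the fractional part of $\theta+\sum_{i\le d}a_i(x_i-x_D)$. By Weyl's equidistribution theorem, the lattice points whose $t$ lies in a given interval of length at most one have a density per site equal to that length. We define
\begin{equation}
\kappa=\lim_{R\to\infty}\frac{\dim\{\phi:\ K\phi=0,\ \operatorname{supp}\phi\subset\Lambda_R\}}{|\Lambda_R|}.
\end{equation}
This is the jump of the integrated density of states at zero \cite{LV}. We do not use that fact: our bounds hold for both the lower and the upper limit. Counting states by the length of an interval in perpendicular space follows the approach of Ref.~\cite{MO} for the Penrose tiling.

\subsection{An open dense set of slopes}

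Let $p$ be a vector of $D$ odd positive integers. As $D$ is odd, so is $n=p_1+\dots+p_D$, and we write $n=2k+1$. The periodic tiling of slope $p$ has more sites on one sublattice than on the other. This is the mechanism found by Sutherland \cite{Suth} for the dice lattice, $p=(1,1,1)$; local imbalances play a similar role in the Penrose tiling \cite{DFK}. We construct a state small enough to survive a change of slope of order $n^{-2}$.

Identify a finitely supported function $\phi$ on $\Z^D$ with the Laurent polynomial $\sum_x\phi(x)z^x$. If $\phi$ is supported in $S$, then $K\phi$ is the restriction to $S$ of the product $G\phi$, where
\[
G=\sum_{i=1}^D(z_i+z_i^{-1}).
\]
Give $z^x$ the degree $p\cdot x$, and let $G_m$ be the part of $G$ of degree $m$. It vanishes for even $m$. Consider the $k$ equations
\begin{equation}\label{sys}
\sum_{j}G_{j'-j}\,P_j=0,\qquad j'=-k+1,-k+3,\dots,k-1,
\end{equation}
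in the $k+1$ unknowns $P_j$, $j=-k,-k+2,\dots,k$.

Let $\rho\le k$ be the rank of this system over the rational functions. Choose a nonsingular $\rho\times\rho$ submatrix and one more column. Cramer's rule gives a nonzero solution in which each $P_j$ is zero or, up to sign, a $\rho\times\rho$ minor. The minor that omits column $j$ is homogeneous of degree $j+j_0$, with $j_0$ independent of $j$. Hence $P=\sum_jP_j$ is not zero. By (\ref{sys}) and the parity of the degrees,
\begin{align}
|p\cdot x-j_0|&\le k, & |x|_1&\le k && \text{for the monomials $z^x$ of }P,\label{P}\\
|p\cdot x-j_0|&\ge k+1, & |x|_1&\le k+1 && \text{for the monomials $z^x$ of }GP.\label{GP}
\end{align}

Put $\eta=\max_i|a_i-p_i/n|$, and let $y\in\Z^D$ satisfy
\begin{equation}\label{y}
\Bigl|t(y)+\frac{j_0}{n}-\frac12\Bigr|<\frac1{2n}-(k+1)\eta .
\end{equation}
For $|x|_1\le k+1$, the number $t(y+x)-\frac12$ then differs from $(p\cdot x-j_0)/n$ by less than $\frac1{2n}$. Since
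\[
\frac kn+\frac1{2n}=\frac{k+1}n-\frac1{2n}=\frac12,
\]
(\ref{P}) shows that $z^yP$ is supported in $S$, and (\ref{GP}) shows that $Gz^yP$ vanishes on $S$. So $z^yP$ is a confined state.

Distinct translates of $P$ are linearly independent, because Laurent polynomials have no zero divisors. Therefore $\kappa$ is at least the length of the interval (\ref{y}), namely $1/n-(n+1)\eta$ when this is positive.

For a rational slope, all values of $\theta$ give translates of one tiling. We may choose $\theta$ so that $y=0$ satisfies (\ref{y}), and a confined state exists in this case too. Finally, the points $p/n$ are dense among normalized slopes: take $p_i$ to be an odd integer nearest to $Na_i$, with $N$ large.

\subsection{Upper bounds}

We first take $d=2$, with the notation of Section~\ref{secR}. Let $\phi$ be a confined state, and let $\ell$ be the highest level that it reaches. The pivots of half-integer rank do not vanish, so $\phi$ has no component along the $s_x$ of level $\ell$. On this level,
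\[
\phi=\sum_{x\in S_0}\gamma(x)\bigl(\ket x-\ket{x+f}\bigr),\qquad\gamma\ne0 .
\]
We set $\gamma=0$ outside $S_0$.

Let $w\in S_0$ have level $\ell-1$. The neighbours of $w$ are $w+e_1$, $w+e_2$ and $w+e_3$. Those of $w+f$ are $w+e_1$, $w+e_2$ and $w+f-e_3$. Subtracting the equations at $w$ and $w+f$ gives
\begin{equation}\label{diff}
\phi(w+e_3)=\phi(w+f-e_3).
\end{equation}

The points $w+e_1\pm e_3$ are sites of level $\ell$. Each has a single neighbour in level $\ell-1$, namely $w+e_3$ and $w+f-e_3$ respectively. Their common neighbour $w+e_1$ has $r\le t<b$, so $\phi$ vanishes there. The equations at these two sites therefore read
\[
\phi(w+e_3)=\gamma(w+2e_3-e_2),\qquad \phi(w+f-e_3)=-\gamma(w+e_1-2e_3).
\]
With (\ref{diff}), we obtain
\begin{equation}\label{rel}
\gamma(w+2e_3-e_2)+\gamma(w+e_1-2e_3)=0 .
\end{equation}
Put $\Delta_i=2a_3-a_i$. The two points in (\ref{rel}) have coordinates $t(w)+\Delta_2$ and $t(w)-\Delta_1$, where $t(w)\in[0,a_3)$.

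We use the following remark. Suppose that (\ref{rel}) forces the support of $\gamma$ into $\{x:t(x)\in W\}$, for some interval $W$. Then the linear map $\phi\mapsto(\langle q_x|\phi\rangle)_{t(x)\in W}$ is injective on finitely supported solutions of $K\phi=0$. Hence $\kappa\le|W|$.

\medskip\noindent\emph{Near the dice lattice.} Let $a_3>1/4$. Then $\Delta_2\ge\Delta_1>0$ and $\Delta_1+\Delta_2=5a_3-1>a_3$. At most one of the two points in (\ref{rel}) lies in $S_0$, so each term vanishes separately. We can take $W=[a_3-\Delta_1,\Delta_2)$, whose length is $4a_3-1$.

Conversely, let $P=\sum_i(z_i-z_i^{-1})$, which is the ring state of the dice lattice. Then
\[
GP=\Bigl(\sum_iz_i\Bigr)^2-\Bigl(\sum_iz_i^{-1}\Bigr)^2 .
\]
If $1-2a_3\le t(y)<2a_3$, all points $y\pm e_i$ are in $S$ and all points $y\pm(e_i+e_j)$ are outside. So $z^yP$ is a confined state. This interval also has length $4a_3-1$, and the two bounds coincide.

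\medskip\noindent\emph{The Rauzy slope.} If $a_1\ge3a_3$ and $a_2\le2a_3$, the second point in (\ref{rel}) is never in $S_0$. We can then take $W=[0,\Delta_2)$.

In a generalized Rauzy tiling of higher even dimension, we first decimate. By the block triangular form, the coefficients $\langle q_x|\phi\rangle$ in the highest level of a confined state $\phi$ form a confined state on at least one slice. Repeating this, we reach a two-dimensional tiling of slope $\alpha^{-D}(\alpha^2,\alpha,1)$.

Since $3<\alpha^2<4$, the previous argument applies to it, with
\[
\Delta_2=\alpha^{-D}(2-\alpha)=\alpha^{-2D}.
\]
The last equality follows from $\alpha^{D+1}-2\alpha^D+1=0$. Thus $\phi$ is determined by one local linear form, an iterated difference, for each site with $0\le t<\alpha^{-2D}$. We have proved the following theorem.

\begin{theorem}\label{thm0}
Let $d$ be even, $H=K$ and $a_1+\dots+a_D=1$.
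\begin{enumerate}
\item[(i)] Let $p$ have odd positive entries with sum $n$. Zero-energy confined states exist for every slope with $\eta=\max_i|a_i-p_i/n|<1/(n(n+1))$, and hence on an open dense set of slopes. For irrational $a$,
\[
\kappa\ge\frac1n-(n+1)\eta .
\]
\item[(ii)] If $d=2$, $a$ is irrational and $\min_ia_i>1/4$, then $\kappa=4\min_ia_i-1$.
\item[(iii)] For the generalized Rauzy tiling, $\kappa\le\alpha^{-2D}$. For $d=2$ this bound is $0.0258\ldots$
\end{enumerate}
\end{theorem}

For example, take the cubic slope $a\propto(2^{2/3},2^{1/3},1)$. By Theorems~\ref{thmR} and~\ref{thm0}, this quasiperiodic tiling has confined states at zero energy only, with density exactly $4\cdot2^{1/3}-5\simeq0.0397$.

\section*{Conclusion}

The connectivity matrix of a generalized Rauzy tiling can be made triangular by local changes of basis, with pivots $1$, $\sqrt2$ and, in even dimension only, $-E$. This excludes confined states of every size at all other energies, and gives a modulus of continuity for the integrated density of states. In three dimensions the conclusion depends only on the codimension, and survives phason, bond and on-site disorder. In even dimension, the vanishing pivot reflects actual zero modes for an open dense set of slopes.

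Two questions remain open. The first is whether $\kappa=0$ for the Rauzy slope in even dimension. By Theorem~\ref{thm0}(i), no argument that applies to a whole neighbourhood of this slope can prove it, so a proof would have to use its arithmetic. The second is whether condition (\ref{lac}) can be removed from Theorem~\ref{thmR} for $d\ge4$.

\appendix
\section*{Appendix: generic hopping amplitudes in any dimension}

If one asks which confined states survive a change of the hopping amplitudes, no lacunarity condition is needed.

\begin{proposition}
(i) Let $d$ be odd. On any codimension one tiling, if the amplitudes $J_{xy}$ of the different edges are algebraically independent over $\mathbb Q$, there is no confined state for any $V$ and $E$. This holds almost surely for independent amplitudes with continuous distributions.

(ii) Let $d$ be even and $V=0$. For an open dense set of slopes, the planar tilings have zero-energy confined states for every choice of the $J_{xy}$.
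\end{proposition}

\begin{proof}
(i) The determinant (\ref{DX}) is a polynomial in the amplitudes with integer coefficients. It contains the monomial $\prod_xJ_{Mx,x}$ with coefficient one. It therefore does not vanish, and (\ref{crit}) concludes.

(ii) Take a primitive vector $p$ with odd positive entries and sum $n$, and the tiling with $a=p/n$ and $\theta=1/(2n)$. On its sites, $p\cdot x$ takes the values $0,\dots,n-1$ with equal frequencies, and neighbours have values of opposite parity. The even sites have density $(n+1)/(2n)$ and the odd sites have density $(n-1)/(2n)$.

For large $R$, there are thus more even sites in $\Lambda_R$ than odd sites in $\Lambda_{R+1}$. For a function carried by the former, $H\phi=0$ is a system with more unknowns than equations. It has a nonzero solution, whatever the amplitudes.

The patch $\Lambda_{R+1}$ is unchanged under small changes of $a$ and $\theta$. A translate of it then occurs in every tiling of nearby slope. This follows from equidistribution for an irrational slope, and from the fact that $\theta$ only translates the tiling for a rational one. The points $p/n$ are dense.
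\end{proof}

\begin{thebibliography}{99}
\bibitem{KS} M. Kohmoto and B. Sutherland, Phys. Rev. Lett. \textbf{56}, 2740 (1986).
\bibitem{Koga} A. Koga, Phys. Rev. B \textbf{102}, 115125 (2020); arXiv:2005.03919.
\bibitem{KF} M. Kraj\v{c}\'{\i} and T. Fujiwara, Phys. Rev. B \textbf{38}, 12903 (1988).
\bibitem{KLS} S. Klassert, D. Lenz and P. Stollmann, Commun. Math. Phys. \textbf{241}, 235 (2003).
\bibitem{LV} D. Lenz and I. Veseli\'c, Math. Z. \textbf{263}, 813 (2009); arXiv:0709.2836.
\bibitem{DEFM} D. Damanik, M. Embree, J. Fillman and M. Mei, \emph{Discontinuities of the integrated density of states for Laplacians associated with Penrose and Ammann--Beenker tilings}, arXiv:2209.01443.
\bibitem{VM} J. Vidal and R. Mosseri, J. Phys. A \textbf{34}, 3927 (2001); arXiv:cond-mat/0009277.
\bibitem{Jag} A. Jagannathan, Phys. Rev. B \textbf{64}, 140201 (2001).
\bibitem{TVMM} F. Triozon, J. Vidal, R. Mosseri and D. Mayou, Phys. Rev. B \textbf{65}, 220202 (2002).
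\bibitem{CS} W. Craig and B. Simon, Commun. Math. Phys. \textbf{90}, 207 (1983); F. Delyon and B. Souillard, Commun. Math. Phys. \textbf{94}, 289 (1984).
\bibitem{KLPS} S. Klassert, D. Lenz, N. Peyerimhoff and P. Stollmann, Proc. Amer. Math. Soc. \textbf{134}, 1549 (2006).
\bibitem{FL} M. Faust and W. Liu, \emph{Rare flat bands for periodic graph operators}, arXiv:2503.03632.
\bibitem{FK} M. Faust and I. Kachkovskiy, \emph{Absence of flat bands for discrete periodic graph operators with generic potentials}, arXiv:2509.01927.
\bibitem{MLD} \emph{Tile Laplacians under mutual local derivability}, arXiv:2612.38823.
\bibitem{BSV} C. Bordenave, A. Sen and B. Vir\'ag, J. Eur. Math. Soc. \textbf{19}, 3679 (2017).
\bibitem{Kas} P. W. Kasteleyn, J. Math. Phys. \textbf{4}, 287 (1963).
\bibitem{MO} M. Mirzhalilov and M. \"O. Oktel, \emph{Perpendicular space accounting of localized states in a quasicrystal}, arXiv:2004.14123.
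\bibitem{Suth} B. Sutherland, Phys. Rev. B \textbf{34}, 5208 (1986).
\bibitem{DFK} E. Day-Roberts, R. M. Fernandes and A. Kamenev, \emph{Nature of protected zero energy states in Penrose quasicrystals}, arXiv:2004.12291.
\end{thebibliography}

\end{document}
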